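\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}

\title{A linear-time normal form for all planar string diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We encode each morphism of a free monoidal category as a tree, by matching brackets around the faces of its string diagram. This yields a normal form and a solution to the word problem in linear time, with no connectivity assumption, improving the quadratic algorithms of Delpeuch and Vicary. It also places the word problem in logarithmic space. We further determine exactly which diagrams are normalized by right exchanges, and show that the longest reduction of a connected diagram on $v$ vertices has exactly $\binom v3$ steps.
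\end{abstract}

\section*{Introduction}

\subsection{Motivation and summary}

Two expressions are equal in a free monoidal category when their string diagrams can be deformed into each other~\cite{JS}. Delpeuch and Vicary~\cite{DV} studied the cost of deciding this. For diagrams with $v$ vertices and $e$ wires, they solved the problem in time $O(ve)$. For \emph{boundary-connected} diagrams (those which are connected, or whose vertices are all joined to the boundary), they decided equality in linear time, showed that right exchanges reach a unique normal form in $O(v^3)$ steps, and computed that form in time $O(ve)$. They considered a linear bound for general diagrams unlikely. To our knowledge, none of these bounds has since been improved.

We prove the following results.
\begin{itemize}
\item Every diagram determines a labelled tree with $v+e+4$ nodes, and two diagrams are equivalent exactly when their trees are isomorphic (Theorem~\ref{thm:tree}).
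\item For all diagrams, a normal form can be computed, and equivalence decided, in deterministic time $O(v+e)$ (Theorem~\ref{thm:linear}). This normal form is the right normal form whenever the latter exists. Over a fixed finite signature, equality of expressions is therefore decidable in time linear in their length, which is optimal. It is also decidable in logarithmic space (Theorem~\ref{thm:logspace}).
\item Right exchanges terminate if and only if no two closed components lie directly in the same face. In that case they take $O(v^3)$ steps, and otherwise no equivalent diagram is right normal (Theorem~\ref{thm:normal}). For connected diagrams, the maximum length of a reduction is exactly $\binom v3$ (Theorem~\ref{thm:exact}).
\end{itemize}

The linear bound holds on an ordinary word RAM when the input is an expression or a linked data structure. It also holds for the numerical encoding of~\cite{DV} in the machine model of that paper, where arithmetic on unbounded integers has unit cost. For that encoding on a word RAM, we decide equivalence in time $O(v\log v)$, independently of $e$, and show that this is optimal for linear decision trees (Theorem~\ref{thm:arities}).

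\subsection{Related work}

The closest work is~\cite{DV}. We take from it the exchange rules, the framing of a diagram, the spiral examples, and the use of nesting to organize components. Our bracket words are a coarser version of its mountain ranges. There, mountain ranges select one edge at a time for deletion. We show that a single bracket matching in each face determines the whole normal form. As a result we do not need the planar isomorphism algorithm of Hopcroft and Wong~\cite{HW}, on which the earlier linear bound for connected diagrams rests.

Right normal diagrams correspond to the canonical, or leftmost, derivations of string rewriting~\cite{Gr}, and reading such derivations with two stacks is classical. The difficulty for us comes from generators without inputs or outputs. Cailler, Delorme, Perdrix and Tourret~\cite{CDPT} give a convergent term rewriting system when these are excluded. Pous~\cite{Po} implements a decision procedure for monoidal categories in Rocq, and Hadzihasanovic and Kessler~\cite{HK} compare higher-dimensional pasting diagrams by a canonical traversal.

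String diagrams are essentially upward plane graphs, whose deformations are studied in~\cite{DDFPR,Lu}. Lemma~\ref{lem:excess} is a form of the angle count of Bertolazzi, Di Battista, Liotta and Mannino~\cite{BDLM}, who also insert auxiliary edges according to the pattern of angles around a face. Bracket matching relates maps to trees in the bijections of Schaeffer~\cite{Sch}. To compare trees we use the algorithms of Aho, Hopcroft and Ullman~\cite{AHU} and of Lindell~\cite{Li}.

\subsection{Outline}

Section~\ref{sec:diagrams} fixes the definitions and input formats. Section~\ref{sec:termination} bounds reductions by winding arguments. Section~\ref{sec:normal} defines the tree of a diagram and identifies the right normal form with its traversal. Section~\ref{sec:general} treats diagrams without a right normal form. The algorithms are in Sections~\ref{sec:linear} and~\ref{sec:other}.

\section{String diagrams and their encodings}\label{sec:diagrams}

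\subsection{Diagrams and exchanges}

We work in the free strict monoidal category on a signature of generating objects and morphisms. All inputs to our algorithms are assumed to be well typed.

\begin{defi}
A \emph{diagram} is an input word followed by a composable sequence of slices $(g_1,H_1),\dots,(g_v,H_v)$, read from top to bottom. Slice $i$ contains one vertex, labelled by a generator $g_i$ with $I_i$ inputs and $O_i$ outputs. Its \emph{offset} $H_i$ is the number of wires passing on its left. If $H_i\ge H_{i+1}+I_{i+1}$, a \emph{right exchange} replaces slices $i$ and $i+1$ by
\[
(g_{i+1},H_{i+1}),\quad (g_i,\,H_i+O_{i+1}-I_{i+1}).
\]
An \emph{exchange} is a right exchange or its inverse, and $\simeq$ is the equivalence relation generated by exchanges. A \emph{reduction} is a sequence of right exchanges. A diagram admitting no right exchange is \emph{right normal}.
\end{defi}

Two expressions denote the same morphism if and only if their diagrams are equivalent~\cite[Section~1.4]{DV}. Vertices and wires keep their identities under exchanges.

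We draw diagrams with polygonal wires that are strictly monotone in height. A right exchange is realized by an isotopy of the plane during which the wires stay monotone and exactly one pair of vertices passes through a common height, once. The left vertex of the pair rises past the right one. In particular, vertices joined by a wire are never exchanged.

\subsection{Frames, faces and hosts}

To \emph{frame} a diagram, add a vertex $\top$ that produces its inputs, a vertex $\bot$ that consumes its outputs, and two wires from $\top$ to $\bot$, called \emph{walls}, which enclose everything else. These receive special labels. Neither new vertex can be exchanged, and all other exchanges are unaffected. Diagrams are framed from now on, although $v$, $e$ and the phrase ``connected diagram'' refer to the diagram before framing. Every wire now ends at two vertices. Every vertex other than $\top$ and $\bot$ has a \emph{left neighbour}, the nearest wire passing on its left.

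The component containing $\top$ is the \emph{root component}, and the others are \emph{floating}. We write $|K|$ for the number of vertices of a component $K$. A \emph{face} of $K$ is a connected component of the complement of $K$ alone, so bounded faces are open discs. A \emph{region} is a connected component of the complement of the whole diagram.

\begin{defi}
The \emph{host} of a floating component is the smallest bounded face of another component that contains it. A diagram is \emph{separated} if distinct floating components have distinct hosts.
\end{defi}

Hosts arrange the components into a rooted tree. Each bounded region is bordered by the boundary of one bounded face $F$, and by the outer boundaries of the components with host $F$. Exchanges are isotopies, so they preserve hosts. A boundary-connected diagram has at most one floating component, and is therefore separated.

\subsection{Converting between encodings}

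The \emph{offset encoding} lists the slices as above. This is the encoding of~\cite{DV}, with labels added. The \emph{linked encoding} numbers the wires in order of creation, and replaces each offset by the number of the left neighbour. Labels are integers of polynomial size in $v+e$. Unless stated otherwise, we use a RAM with words of logarithmic length.

\begin{lem}\label{lem:encodings}
\begin{enumerate}
\item From the linked encoding, the ordered inputs and outputs of all vertices can be found in time $O(v+e)$.
\item An expression of length $n$ can be converted to the linked encoding in time $O(n+e)$.
\item The offset encoding can be converted to the linked encoding in time $O(v+e)$ if the four arithmetic operations on unbounded integers have unit cost.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Keep the current wires in a linked list. At slice $i$, remove the $I_i$ wires following the left neighbour and insert $O_i$ new ones.

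(2) We assume that identities are written out letter by letter. One traversal of the expression finds its input word, which initializes the list. Define a procedure $\mathrm{ev}(E,w)$ that applies $E$ to the wires following $w$ and returns its last output, or $w$ if there is none. For a generator, it records a slice and updates the list. For an identity, it steps along the list. For $E_1\otimes E_2$, it returns $\mathrm{ev}(E_2,\mathrm{ev}(E_1,w))$. For $E_2\circ E_1$, it calls $\mathrm{ev}(E_1,w)$ and returns $\mathrm{ev}(E_2,w)$. Start with $w$ the left wall.

(3) Store the current list as the digits of one integer in base $B=e+3$, and tabulate $B^0,\dots,B^{e+2}$. Reading a digit, or cutting and joining at a given position, then takes constantly many operations. Slice $i$ costs $O(1+O_i)$.
\end{proof}

\section{Termination}\label{sec:termination}

Fix a finite reduction, and let $c(u,z)$ be the number of times it exchanges the vertices $u$ and $z$. We bound each of these numbers separately. We use the theorem of turning tangents~\cite{Ho}: the tangent of a simple closed plane curve makes one full turn, in the sense in which the curve is traversed.

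\subsection{Vertices in the same component}

Let $P$ be a simple path in the diagram, directed from $u$ to $z$. A \emph{turn} of $P$ is an interior vertex at which the height has a local extremum. It is \emph{clockwise} if it is a maximum traversed from left to right, or a minimum traversed from right to left. Let $r$ and $\ell$ count the clockwise and anticlockwise turns. These numbers depend only on the order of the inputs and outputs at each vertex, so exchanges preserve them.

\begin{defi}
Consider the points other than $u$ where $P$ crosses the horizontal line through $u$. A crossing has sign $+1$ if it goes down on the right of $u$ or up on the left of $u$, and sign $-1$ otherwise. Let $\kappa(P)$ be the sum of the signs.
\end{defi}

\begin{lem}\label{lem:potential}
A right exchange of $u$ and $z$ increases $\kappa(P)$ by one. Every other right exchange preserves it.
\end{lem}

\begin{proof}
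Only an exchange of $u$ with another vertex $y$ of $P$ can change the signed crossings. Rotating the plane by a half-turn preserves both signs and right exchanges, so assume that $y$ descends on the right of $u$. If $P$ arrives at $y$ from above, the arriving wire gains a positive crossing. If it arrives from below, that wire loses a negative crossing. Either way its contribution increases by one. By reversing directions, the contribution of a wire on which $P$ leaves $y$ decreases by one. Such a wire exists exactly when $y\ne z$.
\end{proof}

\begin{lem}\label{lem:range}
We have $-\ell\le\kappa(P)\le r$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_m$ be the crossings in order along $P$, and put $p_0=u$. Cancel each positive crossing that immediately follows a negative one against that predecessor. Then $\kappa(P)$ is at most the number of remaining positive crossings.

Let $p_i$ be one of these, so that $p_{i-1}$ is positive or equals $u$. If the arc from $p_{i-1}$ to $p_i$ lies above the line, it starts at or to the left of $u$ and ends to the right of $u$. If it lies below, it starts at or to the right of $u$ and ends to the left. In both cases, closing it with a horizontal segment gives a clockwise simple closed curve. By turning tangents, the arc has one more clockwise turn than anticlockwise turns. These arcs have disjoint interiors, so $\kappa(P)\le r$. Reflection gives the other inequality.
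\end{proof}

\begin{thm}\label{thm:exact}
Two vertices at graph distance $d$ are exchanged at most $d-1$ times in any reduction. The maximum length of a reduction of a connected diagram with $v$ vertices is exactly $\binom v3$.
\end{thm}

\begin{proof}
For each pair $\{u,z\}$ choose a shortest path. The two lemmas give $c(u,z)\le r+\ell\le d-1$. Hence the length of the reduction is at most the number of pairs $(\{u,z\},y)$ with $y$ interior to the chosen path. The set $\{u,y,z\}$ determines this pair, since $u$ and $z$ are its unique two vertices at greatest distance. This gives the bound $\binom v3$. The spirals of~\cite[Section~3]{DV} are connected diagrams on $v$ vertices with reductions of exactly this length.
\end{proof}

\subsection{Vertices in different components}

\begin{defi}
A \emph{peak} is a vertex without inputs. We identify it with the corner above it. A \emph{valley} is a corner between two consecutive inputs of a vertex, and its \emph{left wire} is the first of the two. Walk around a face, keeping the face on the right, and write \op{} at each peak and \cl{} at each valley. The resulting cyclic word is the \emph{word} of the face. The \emph{excess} of a word is its number of valleys minus its number of peaks.
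\end{defi}

Just after passing a valley, the walk climbs its left wire. An isolated vertex has a single face, whose word is \op.

\begin{lem}\label{lem:excess}
The word of a bounded face has excess $1$, and that of an outer face has excess $-1$.
\end{lem}

\begin{proof}
Push the walk slightly into the face and smooth it to a simple closed curve. We can arrange that its tangent is horizontal only above peaks, in valleys, below vertices without outputs, and between consecutive outputs, once in each place. The tangent points left at the first two kinds of place, and right at the other two. It turns clockwise in a valley and anticlockwise above a peak. The excess is therefore the signed number of clockwise turns made by the tangent, and the theorem of turning tangents applies.
\end{proof}

\begin{lem}\label{lem:face}
Let $F$ be a bounded face of a component $K$. Let $u$ be a vertex in $F$, let $z$ be a vertex not in $F$, and let $a\ne z$ be a vertex on the boundary of $F$. Then $|c(u,z)-c(a,z)|=O(|K|)$.
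\end{lem}

\begin{proof}
Realize the reduction by an isotopy. Let $\theta(u,z)$ be the total clockwise angle through which the vector from $z$ to $u$ turns. This vector is horizontal exactly $c(u,z)$ times, and each time it crosses the horizontal clockwise. Thus $|\theta(u,z)-\pi c(u,z)|<\pi$, and likewise for $a$.

Take a curve from $a$ to $u$ that enters $F$ through a chosen corner at $a$ and then stays in $F$. The isotopy carries it along, and it never meets $z$. Hence $\theta(u,z)-\theta(a,z)$ is the difference between the angles that the curve sweeps out around $z$ in its final and initial positions.

Since $F$ is simply connected and misses $z$, either angle can be computed along any curve in $F$ from that corner to $u$. Choose one that follows the pushed-in boundary walk and then runs horizontally to $u$. The walk has at most $|K|+1$ valleys by Lemma~\ref{lem:excess}, and at most $|K|$ other local minima. The curve therefore consists of $O(|K|)$ monotone pieces. Each sweeps out an angle of absolute value at most $2\pi$, which proves the bound.
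\end{proof}

\begin{thm}\label{thm:separated}
Every reduction of a separated diagram has length $O(v^3)$.
\end{thm}

\begin{proof}
It suffices to show that $c(u,z)=O(v)$ for all $u\neq z$. Let $M$ be the nearest common ancestor of their components. Suppose that $u\notin M$, and let the host of its component be the face $F$ of $K$. By separation, every vertex in $F$ belongs to the component of $u$ or to one of its descendants. Since $u\notin M$, it follows that $z\notin F$.

The boundary of $F$ has at least two vertices, because there are no loops. Lemma~\ref{lem:face} therefore lets us replace $u$ by a vertex of $K$ other than $z$, changing $c(u,z)$ by $O(|K|)$. Repeat until $u\in M$, and then do the same with $z$. Each component plays the role of $K$ at most twice, so the total change is $O(v)$. For two vertices of $M$, Theorem~\ref{thm:exact} gives the bound $v$.
\end{proof}

\section{Structure of right normal forms}\label{sec:normal}

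\subsection{The tree of a diagram}

In a cyclic word, repeatedly match and delete a \op{} that is immediately followed by a \cl. Two available pairs never overlap, so the matching does not depend on the order of deletion. If the excess is $\pm1$, exactly one letter $*$ survives. Equivalently, the word can be written in exactly one way as $*U$ with $U$ well bracketed. This is the cycle lemma~\cite{DM}.

By Lemma~\ref{lem:excess}, each bounded face has one unmatched valley. We call its left wire the \emph{free wire} of the face. Each component also has one unmatched peak, on its outer face, which we call its \emph{leader}. The leader of the root component is $\top$.

\begin{defi}\label{def:tree}
The nodes of $T(D)$ are the vertices and wires of $D$, with their labels. Every node other than $\top$ is given a parent as follows.
\begin{itemize}
\item The parent of a wire is the vertex at its upper end.
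\item The parent of a vertex with inputs is its last input.
\item The parent of a matched peak is the left wire of the matching valley.
\item The parent of the leader of a floating component is the free wire of its host.
\end{itemize}
The children of a vertex are ordered as its outputs, and the children of a wire are unordered. Isomorphisms must preserve parents, labels and these orders.
\end{defi}

Every ingredient of this definition is preserved by exchanges, and hence so is $T(D)$. We have yet to show that it is a tree. Note that every node except a leader has its parent in its own component, and that a wire which is not free has exactly one child.

\begin{defi}
A \emph{run} builds a diagram using a list of wires with a cursor. The list is empty at the start and at the end, and there are two operations. To \emph{shift} a wire lying immediately right of the cursor, move the cursor past it. To \emph{fire} a vertex whose inputs lie immediately left of the cursor, remove those inputs, insert its outputs immediately right of the cursor, and record the corresponding slice.
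\end{defi}

A \emph{traversal} of a tree lists its nodes in preorder, after choosing an order for all unordered children. We read a traversal of $T(D)$ as a sequence of instructions: shift each wire and fire each vertex.

\begin{exa}
Let $u$ have inputs $a,b$ and no outputs, let $x$ be a peak with outputs $c,d$, and let $s,s'$ be isolated vertices. Take the diagram $(u,0),(s,0),(s',0),(x,0)$, with walls $L$ and $R$. The face hosting $s$ and $s'$ has word $\op_x\,\cl_L\,\cl_d$, where valleys are indexed by their left wires. So $x$ has parent $L$, and $d$ is free. One traversal is
\[
\top\ L\ x\ c\ d\ s\ s'\ a\ b\ u\ R\ \bot .
\]
It is a run, and builds the equivalent diagram $(x,0),(s,2),(s',2),(u,2)$.
\end{exa}

\subsection{Right normal forms as traversals}

Let $N$ be right normal. After vertex $i$ is fired, there are $H_i$ wires left of the cursor. Firing the next vertex requires $H_{i+1}+I_{i+1}$ wires there, and normality says exactly that this number is larger. So $N$ is built by a run in which every vertex $x\ne\top$ is fired immediately after some wire is shifted. We call this wire the \emph{trigger} $\tau(x)$.

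Each wire is created on the right of the cursor and consumed on its left, so it is shifted exactly once. Thus $\tau$ is injective. Moreover, the wires right of the cursor behave as the stack of a depth-first search. The run is therefore the traversal of the tree in which each wire is a child of its upper end and each vertex $x\neq\top$ is a child of $\tau(x)$. The next proposition identifies this tree with $T(N)$.

Its proof uses the following operation. To \emph{link} a peak $x\neq\top$, insert a vertex with one input and two outputs on the left neighbour of $x$, just above the height of $x$. The left output continues the old wire, and the right output, called the \emph{link}, becomes the only input of $x$. Links of different peaks can be drawn in disjoint horizontal strips. Linking removes the bracket of $x$ and creates no new bracket.

\begin{prop}\label{prop:trigger}
If $N$ is right normal, then $N$ is separated, and $\tau(x)$ is the parent of $x$ in $T(N)$ for every vertex $x\ne\top$.
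\end{prop}

\begin{proof}
If $x$ has inputs, its trigger is its last input, as required. If $x$ is a peak, its trigger is its left neighbour. By injectivity, this wire is not the last input of any vertex, so it is the left wire of a valley $q(x)$. The map $q$ is injective, and the corners $x$ and $q(x)$ lie in the same region. In the boundary walk, the link of $x$ would be attached directly after the letter $q(x)$.

Fix a bounded face $F$ hosting $k$ components, and let $R$ be the corresponding region. By Lemma~\ref{lem:excess}, the number of valleys in $R$ minus the number of peaks in $R$ is $1-k$. Injectivity of $q$ forces $k\le1$. Hence $N$ is separated.

If $k=0$, let $*$ be the unique valley of $R$ outside the image of $q$, and write the word of $F$ as $*U$.

If $k=1$, let $x_0$ be the highest vertex of the hosted component $K$. It is a peak on the outer face of $K$. Its trigger starts above it, and so does not belong to $K$. Put $*=q(x_0)$, write the word of $F$ as $*U_0$, and write the outer word of $K$ as $x_0U_1$. Link $x_0$. This joins the two boundaries of $R$ and turns it into a bounded face with word $*U$, where $U=U_1U_0$.

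In both cases we have a bounded face with word $*U$, and $q$ is a bijection from the peaks of $U$ to its valleys. Let $x$ be a peak of $U$, and write the cyclic word as $x\,A\,q(x)\,B$. Linking $x$ divides the face into two bounded faces, with words $A\,q(x)$ and $B$. For any other peak $y$ of $U$, the link of $y$ avoids the links already drawn and is attached to a different wire. It lies in one of the two faces, so $y$ and $q(y)$ are either both in $A$ or both in $B$. But $B$ has excess $1$ by Lemma~\ref{lem:excess}. It must therefore contain $*$.

It follows that $x$ precedes $q(x)$ in $U$, and that no two pairs $(x,q(x))$ cross. So $U$ is well bracketed and $q$ is its matching. This settles the case $k=0$. If $k=1$, the prefix $U_1$ has excess $0$, so $U_1$ and $U_0$ are both well bracketed. Hence $q$ restricts to the matchings of the two original words, $x_0$ is the leader of $K$, and $\tau(x_0)$ is the free wire of $F$.
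\end{proof}

\begin{thm}\label{thm:normal}
The following are equivalent for a diagram $D$:
\begin{enumerate}
\item $D$ is separated;
\item every reduction of $D$ is finite;
\item $D$ is equivalent to a right normal diagram.
\end{enumerate}
When they hold, reductions have length $O(v^3)$ and $T(D)$ is a tree. Its unique traversal is a run, which builds the only right normal diagram equivalent to $D$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:separated} shows that (1) implies (2), with the stated bound, and (2) clearly implies (3). Suppose that $D\simeq N$ with $N$ right normal. By Proposition~\ref{prop:trigger}, $N$ is separated, and hence so is $D$. The same proposition shows that $T(D)=T(N)$ is a tree in which wires have at most one child, and that its traversal builds $N$. In particular, $D$ determines $N$.
\end{proof}

\section{Extension to arbitrary diagrams}\label{sec:general}

We now remove floating components one at a time. Call a floating component a \emph{block} if its vertices occupy consecutive slices. The next two lemmas have counterparts in~\cite[Appendix~A]{DV}. We include short proofs.

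\begin{lem}\label{lem:block}
Let $K$ be a block of $D$, and let $D^-$ be $D$ with $K$ erased. By exchanges in $D$, ending with $K$ again a block, one can perform any exchange of $K$, perform any exchange of $D^-$, or move $K$ to any position between two slices in the same region of $D^-$.
\end{lem}

\begin{proof}
The other wires cross the horizontal strip occupied by $K$ from top to bottom. Being connected, $K$ lies between two consecutive ones. This gives the first claim, and lets us regard $K$ as a single isolated vertex. Such a vertex can be carried along by the isotopy of an exchange of $D^-$, or moved along a path in its region. In general position it passes the heights of other vertices one at a time. Passing a vertex $y$ is achieved by exchanging $y$ with each vertex of $K$ in turn.
\end{proof}

\begin{lem}\label{lem:gather}
Let $K$ be the floating component of $D$ whose highest vertex is lowest. Then no face of $K$ is a host, and $K$ can be made a block by exchanges.
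\end{lem}

\begin{proof}
A component inside a bounded face of $K$ would have a lower highest vertex, which proves the first claim.

Link the highest vertex of every other floating component. Each link leads to a component that starts strictly higher, and so never to $K$. Thus all components except $K$ become joined to the root component. The links may have subdivided a wall, so put a new frame around the result. We obtain a diagram $D^+$ with three components, each inside the previous one. It is separated.

By Theorem~\ref{thm:normal}, $D^+$ reduces to the diagram built by the traversal of $T(D^+)$. The subtree rooted at the leader of $K$ consists precisely of the nodes of $K$, so $K$ is a block of that diagram. Erasing the links, their upper vertices and the new frame turns each step of the reduction into an exchange of the original diagram or an identity.
\end{proof}

\begin{thm}\label{thm:tree}
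For every diagram $D$, the structure $T(D)$ is a tree rooted at $\top$. Each of its traversals is a run, and builds a diagram equivalent to $D$. Consequently, $D\simeq D'$ if and only if $T(D)\cong T(D')$.
\end{thm}

\begin{proof}
We prove the first two claims by induction on the number of floating components, with all equivalences respecting the identities of vertices and wires. If there are none, Theorem~\ref{thm:normal} applies.

Otherwise, by Lemma~\ref{lem:gather} and the invariance of $T(D)$, we may assume that $D$ has a block $K$ hosting nothing. Let $D^-$ be its erasure, and let $f$ be the free wire of the host of $K$. Framing $K$ on its own gives a separated diagram. By Theorem~\ref{thm:normal}, the nodes of $K$ form a tree $T_K$, whose traversal builds a diagram $K'\simeq K$ without using any other wire. Now $T(D)$ is obtained from $T(D^-)$ by attaching $T_K$ to $f$, so it is a tree.

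Fix a traversal of $T(D)$. Deleting the nodes of $K$ leaves a traversal of $T(D^-)$. By induction, this is a run building some $E\simeq D^-$. The deleted segment comes after $f$ and after the complete subtrees of some other children of $f$. Each of those subtrees consists of whole components, so its traversal shifts only its own wires and consumes all of them. At the point where the segment was deleted, the cursor is therefore immediately right of $f$. This position lies in the region of $D^-$ that contains $K$.

The original traversal is thus a run, and it builds $E$ with the block $K'$ inserted in that region. By Lemma~\ref{lem:block}, this diagram is equivalent to $D$.

Finally, equivalent diagrams have isomorphic trees by invariance. Conversely, isomorphic trees have corresponding traversals. These build the same diagram, which is equivalent to both $D$ and $D'$.
\end{proof}

\section{Linear-time solution to the word problem}\label{sec:linear}

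It remains to construct the tree and to choose one of its traversals canonically.

\begin{lem}\label{lem:compute}
The tree $T(D)$ can be computed from the linked encoding in time $O(v+e)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:encodings} gives the ordered inputs and outputs of every vertex. A graph search finds the components. Each side of each wire occurs in one boundary walk, and the next side is determined locally, so all faces and their words can be listed in linear time. The excess tells us which faces are bounded. Scan each word with a stack to match its brackets, and then match the leftover letters across the two ends of the scan. This gives all leaders, free wires and parents of matched peaks.

To find hosts, process the floating components in order of their highest vertices, from the top. Let $x$ be the highest vertex of $K$, and let $w$ be its left neighbour. The wire $w$ belongs to a component $K'$ that starts higher. Let $F'$ be the face of $K'$ on the right of $w$. The horizontal segment from $w$ to $x$ lies in one region, so the boundary of $F'$ and the outer boundary of $K$ border the same region. If $F'$ is bounded, it is therefore the host of $K$. Otherwise $K'$ is floating and has the same host as $K$, which is already known. This takes constant time per component.
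\end{proof}

\begin{thm}\label{thm:linear}
Every diagram $D$ has a normal form $\NF(D)\simeq D$ such that
\[
D\simeq D'\iff \NF(D)=\NF(D').
\]
It equals the right normal form of $D$ whenever that exists. Its offset encoding can be computed deterministically, and hence the word problem solved, in time
\begin{enumerate}
\item $O(v+e)$ from the linked encoding;
\item $O(n+e)$ from an expression of length $n$, which is $O(n)$ over a fixed finite signature;
\item $O(v+e)$ from the offset encoding, with unit-cost arithmetic on unbounded integers.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:encodings}, it is enough to treat the linked encoding. Compute $T(D)$, and order it by the method of~\cite[Section~3.2]{AHU}, which we recall.

One radix sort of the pairs (depth, label) replaces each label by its rank among the labels at that depth. Now process the depths from the greatest to the least. Associate to each node the string consisting of its label and the ranks of its children. The children of a vertex are listed in their given order, and those of a wire in increasing order of rank. The \emph{rank} of the node is the lexicographic position of its string among the distinct strings at its depth.

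Let $n_d$ be the number of nodes at depth $d$. The sorted lists of children are obtained by scanning depth $d+1$ in order of rank. The strings at depth $d$ have total length $n_d+n_{d+1}$, over an alphabet of at most that size, so they can be sorted in time $O(n_d+n_{d+1})$. The total time is $O(v+e)$.

By induction, two nodes at the same depth have equal ranks exactly when their subtrees are isomorphic. The ranks are also preserved by every isomorphism $T(D)\cong T(D')$. Hence the ordered tree that we obtain depends only on the isomorphism class of $T(D)$.

Let $\NF(D)$ be the diagram built by traversing this ordered tree. Its offsets are read from a counter holding the position of the cursor. Theorems~\ref{thm:tree} and~\ref{thm:normal} give the stated properties.
\end{proof}

\section{Small space and large arities}\label{sec:other}

Each parent in $T(D)$ can be found by walking through the diagram with a few counters.

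\begin{thm}\label{thm:logspace}
Over a fixed finite signature, the word problem for expressions or offset encodings is decidable in deterministic logarithmic space.
\end{thm}

\begin{proof}
An expression can be converted to offsets by counting. Order its generators as in Lemma~\ref{lem:encodings}. The offset of an occurrence is the total output length of the factors $E_1$, over all subexpressions $E_1\otimes E_2$ containing it in $E_2$. The output length of a subexpression is the total output length of those of its leaves that lie in the first-applied factor of none of its compositions.

Name a wire by its upper vertex and output index. Given offsets, we can follow a wire up or down through the slices with one position counter. This finds endpoints and left neighbours, and lets us walk around any face. A further counter gives excesses and matching brackets. To find the host of a component, walk around its outer face to locate its highest vertex, and iterate the rule of Lemma~\ref{lem:compute} until a bounded face is reached. Only the current position needs to be stored. Thus $T(D)$ is computable in logarithmic space.

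Encode the label of each node, together with its output index if it is a wire, as a positive integer of polynomial size. Attach that many new leaves to the node. This reduces our problem to isomorphism of unlabelled rooted trees, which is decidable in logarithmic space~\cite{Li}.
\end{proof}

In the encoding of~\cite{DV}, wires are unlabelled. A diagram is given by its number of inputs and the triples $(H_i,I_i,O_i)$, so $e$ can be far larger than the input. The dependence on $e$ can then be removed.

\begin{thm}\label{thm:arities}
For $v\ge2$, equivalence in this encoding is decidable in time $O(v\log v)$ on a word RAM whose words can hold the input integers. Any decision tree that solves the problem by testing signs of affine functions of these integers has depth $\Omega(v\log v)$.
\end{thm}

\begin{proof}
Scan the slices, representing the current wires as a sequence of intervals, each consisting of consecutive outputs of one vertex. Store the intervals in a balanced search tree with subtree sums of their lengths. Slice $i$ splits at most two intervals, at positions $H_i$ and $H_i+I_i$. It consumes the intervals between these positions and inserts at most one new interval. The scan thus creates $O(v)$ intervals and takes time $O(v\log v)$.

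Call the consumed intervals \emph{cables}. They partition the wires. Two consecutive wires of a cable bound an empty face with word \cl, so every wire of a cable except the last is a leaf of $T(D)$. Delete these wires from $D$. The remaining faces keep their words, their valleys keep their left wires, and the remaining nodes keep their parents. Left neighbours are also retained, since each is the last wire of its cable. By sorting the names of the $O(v)$ remaining wires, we obtain the linked encoding of this smaller diagram, and Lemma~\ref{lem:compute} gives its tree.

Now remove all remaining childless wires. Label each surviving wire by its original output index, and each vertex by its original arities. The result has $O(v)$ nodes, and it both determines and is determined by $T(D)$. Sort the labels of the two trees to be compared, replace them by ranks, and test isomorphism as in Theorem~\ref{thm:linear}.

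For the lower bound, consider diagrams with $2v+1$ inputs in which every vertex has one input and one output. Two of them are equivalent exactly when their lists of offsets are permutations of each other. Put $a=(2,4,\dots,2v)$, and let $b\ne b'$ be permutations of $a$. If $(a,b)$ and $(a,b')$ reached the same leaf, then by convexity so would the valid integer input $(a,(b+b')/2)$. But $(b+b')/2$ has smaller Euclidean norm than $a$, so this input must be rejected. The decision tree therefore has at least $v!$ leaves, and depth at least $\log_3 v!$.
\end{proof}

The lower bound does not apply to machines that use offsets as addresses, and we do not know whether time $O(v+e)$ is achievable from offsets on a word RAM. By Theorem~\ref{thm:linear}, the only obstacle is the conversion to the linked encoding. When every vertex has no inputs and one output, this conversion amounts to recovering a permutation from its inversion table. See~\cite{CP} for bounds on problems of this kind.

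\end{document}
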